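\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Acal}{\mathcal A}
\newcommand{\bdy}{\partial}
\newcommand{\from}{\colon}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Ubiquity via chains of limit sets]{Ubiquity of closed quasi-Fuchsian surfaces \\ via chains of limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 30F40, 20H10}

\begin{abstract}
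We give a short proof of the theorem of Cooper and Futer that closed quasi-Fuchsian surfaces are ubiquitous in every hyperbolic $3$--manifold of finite volume. The main inputs are the Kahn--Markovic theorem for closed manifolds and subgroup separability. The gluing constructions and geometric estimates of the earlier proofs are replaced by an elementary bound on the diameter of a chain of limit sets. The argument shows that any two disjoint continua in the sphere at infinity are separated by the limit set of a closed quasi-Fuchsian surface subgroup.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $M = \HH^3/\Gamma$ be a hyperbolic $3$--manifold. Following Cooper and Futer \cite{CF}, we call a set of immersed surfaces in $M$ \emph{ubiquitous} if any two geodesic planes at positive distance in $\HH^3$ lie on opposite sides of an embedded preimage of one of the surfaces. The purpose of this paper is to give a short proof of their main result.

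\begin{theorem}[Cooper--Futer]\label{Thm:Main}
In every complete hyperbolic $3$--manifold of finite volume, the closed immersed quasi-Fuchsian surfaces form a ubiquitous set.
\end{theorem}

The terminology is recalled in Section~\ref{Sec:QF}; we write QF for quasi-Fuchsian. Our argument takes place on the sphere at infinity $S^2$, and never uses the fact that planes bound round disks. It therefore proves a little more.

\begin{theorem}\label{Thm:Continua}
Let $M = \HH^3/\Gamma$ have finite volume, and let $D_-, D_+ \subset S^2$ be disjoint, non-empty, compact, connected sets. Then $\Gamma$ has a closed QF surface subgroup whose limit set separates $D_-$ from $D_+$.
\end{theorem}

For closed $M$, Theorem~\ref{Thm:Main} is due to Kahn and Markovic \cite{KM}. For cusped $M$, Cooper, Long, and Reid \cite{CLR} found closed essential surfaces, which may have accidental parabolics. Masters and Zhang \cite{MZ1, MZ2} constructed a closed QF surface, and Baker and Cooper \cite{BC2} gave a second construction. Ubiquity in the cusped case was a question of Agol. It was settled by Cooper and Futer, and independently by Kahn and Wright \cite{KW}, whose surfaces are in addition nearly Fuchsian. These are the only two proofs we know of; see \cite[Section 1]{LRS} for a recent account of the subject.

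\subsection{Comparison with earlier proofs}
Cooper and Futer drill Kahn--Markovic surfaces in a Dehn filling of $M$, while controlling the convexity of an envelope around each surface. They then glue covers of the resulting cusped surfaces, by adapting the prefabricated manifolds of \cite{BC2} and sharpening the convex combination theorem of \cite{BC1}. Kahn and Wright rebuild the Kahn--Markovic construction in the presence of cusps, which requires new building blocks and new equidistribution estimates.

The proof below glues no surfaces, and needs nothing about Dehn filling beyond the convergence of holonomy representations. It uses no result of \cite{CF} or \cite{KW}. Nor does it assume that a cusped manifold contains a closed QF surface, so it also reproves the Masters--Zhang theorem.

The theorems we quote are stated in Section~\ref{Sec:Quoted}. One of them is subgroup separability. Agol's theorem for closed manifolds \cite{Agol} implies separability for cusped manifolds, by a reduction of Manning and Mart\'inez-Pedroza \cite{MMP}. Thus we do not rely on the cubulation or virtual specialness of cusped manifolds, which are the main applications of Theorem~\ref{Thm:Main}. Cooper and Futer also invoke Agol's theorem, but they explain how to avoid it, whereas here it is essential. We do not recover the nearly Fuchsian conclusion of \cite{KW}, and we do not treat the companion theorem of \cite{CF} on immersed slopes.

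Several ideas are borrowed. Puncturing a Kahn--Markovic surface in a Dehn filling is the idea of Cooper and Futer. Excluding parabolics by means of two surfaces that cross in each cusp is the idea of Masters and Zhang. Spacing out surfaces in a cyclic cover goes back to Freedman and Freedman \cite{FF} and to \cite{CLR}. The induction in Lemma~\ref{Lem:Chain} is in the spirit of the finite union theorem for Nagata dimension \cite{LS}.

\subsection{Outline and organization}
Call the limit set of a QF subgroup of $\Gamma$, with or without cusps, a \emph{limit curve}. We will build a connected union $Z$ of limit curves that separates $D_-$ from $D_+$ and has finitely generated stabilizer. Classical results, reviewed in Section~\ref{Sec:Background}, then provide a QF subgroup whose limit set separates $D_-$ from $D_+$. The task is to ensure that this subgroup has no parabolics.

In Section~\ref{Sec:Chains}, we show that a chain of small curves has small diameter, provided the curves come from $k$ families, each of which is well separated in terms of $k$. In Section~\ref{Sec:Small}, we surround every non-parabolic point by a small limit curve. Finitely many such curves form a necklace between $D_-$ and $D_+$. In Section~\ref{Sec:Block}, we find a fixed number of arbitrarily well separated families of tiny limit curves, such that every connected set invariant under a parabolic meets one of the curves.

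In Section~\ref{Sec:Proof}, we take $Z$ to be everything that can be reached from the necklace by a chain. It stays close to the necklace by Section~\ref{Sec:Chains}, and no parabolic can preserve both $Z$ and a complementary region by Section~\ref{Sec:Block}.

\section{Background}\label{Sec:Background}

This section fixes notation and collects known results. Passing to a double cover if necessary, we assume that $\Gamma$ is a torsion-free lattice in $\PSL(2,\CC)$. For $G \subset \Gamma$, we write $\Lambda(G)$ for the limit set and $\Omega(G) = S^2 \setminus \Lambda(G)$. The convex hull in $\HH^3$ of a set $\Lambda \subset S^2$ is denoted $\CH(\Lambda)$. Diameters in $S^2$ refer to the round metric. A closed set \emph{separates} two connected sets if they lie in different components of its complement.

A \emph{parabolic point} is the fixed point of a parabolic element of $\Gamma$. There are countably many such points, in finitely many orbits, and each has stabilizer $\ZZ^2$. A \emph{horoball system} is a $\Gamma$--invariant family of open horoballs $B_p$ with disjoint closures, one for each parabolic point $p$. The group $\Gamma$ acts cocompactly on the complement
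\[
X = \HH^3 \setminus \textstyle\bigcup_p B_p .
\]
We allow $M$ to be closed, in which case $X = \HH^3$.

\subsection{Quasi-Fuchsian groups and limit curves}\label{Sec:QF}
A \emph{QF group} $H$ is a quasiconformal conjugate of a torsion-free lattice in $\PSL(2,\RR)$. Its limit set $\Lambda$ is a Jordan curve, called a \emph{limit curve} when $H \subset \Gamma$. We have $\HH^3/H \cong S \times \RR$, where the surface $S = S \times \{0\}$ may be chosen in the convex core. Its preimage is an embedded plane $\widetilde S \subset \CH(\Lambda)$, and $\widetilde S \cup \Lambda$ separates the two components of $\Omega(H)$ in the closed ball $\HH^3 \cup S^2$. When $H \subset \Gamma$, the projection $S \to M$ is an \emph{immersed QF surface}. The surface $S$ is closed if and only if $H$ has no parabolics, and then we call $H$ \emph{closed} as well.

\begin{lemma}\label{Lem:Finite}
Let $H \subset \Gamma$ be a QF group, with $\Lambda = \Lambda(H)$ and $C = \CH(\Lambda)$. Let $g,g'$ denote elements of $\Gamma$.
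\begin{enumerate}
\item\label{Itm:Deep} For every sufficiently small horoball system, $gC \cap B_p \neq \emptyset$ implies $p \in g\Lambda$.
\item\label{Itm:LocFin} A compact subset of $\HH^3$ meets $gC$ for only finitely many cosets $gH$.
\item\label{Itm:E} Given a horoball system and $L, \epsilon > 0$, there is a finite set $E \subset \Gamma$ with two properties. If a ball of radius $L$ meets $X$, $gC$, and $g'C$, then $g^{-1}g' \in HEH$. If $\diam (g\Lambda) \geq \epsilon$, then $g \in EH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any horoball system, and remove from $C$ the horoballs centered at parabolic fixed points of $H$. Since $H$ is geometrically finite, it acts cocompactly on what remains. A small enough horoball system misses this remainder, which gives \eqref{Itm:Deep}.

Since cocompactness holds for every horoball system, for each $R$ there is a compact set $Q$ such that $HQ$ contains all points of $C$ within distance $R$ of $X$. A given compact set $A$ lies within some distance $R$ of $X$. If $gC$ meets $A$, then $ghQ$ meets $A$ for some $h \in H$, leaving finitely many possibilities for $gh$. This proves \eqref{Itm:LocFin}. For the first property in \eqref{Itm:E}, take $R = 2L$ and $E = \{ e \in \Gamma : d(Q, eQ) \leq 2L \}$. All geodesics whose endpoints are at least $\epsilon$ apart meet one compact ball, so by \eqref{Itm:LocFin} we can enlarge $E$ to obtain the second property.
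\end{proof}

\begin{lemma}\label{Lem:Strip}
Identify $S^2$ with $\CC \cup \{\infty\}$, and suppose a QF group $H$ contains a non-trivial translation $a$. Then $\infty \in \Lambda(H)$, and the rest of $\Lambda(H)$ lies in a strip parallel to $a$. Furthermore, $\Lambda(H)$ separates the two half-planes complementary to this strip.
\end{lemma}

\begin{proof}
The set $\Lambda(H) \setminus \{\infty\}$ is a properly embedded, $a$--invariant line. It projects to an essential simple closed curve in the cylinder $\CC / \langle a \rangle$, and such a curve separates the two ends.
\end{proof}

\subsection{Quoted theorems}\label{Sec:Quoted}
We need the Kahn--Markovic theorem only in the following form, recorded by Bergeron and Wise \cite{BW}.

\begin{theorem}[Kahn--Markovic \cite{KM}]\label{Thm:KM}
If $M$ is closed, then any two distinct points of $S^2$ are separated by the limit set of a closed QF subgroup of $\Gamma$.
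\end{theorem}

\begin{theorem}[Thurston {\cite[Section 5.8]{Thurston}}]\label{Thm:Filling}
If $M$ has cusps, then there are closed hyperbolic manifolds $N_n = \HH^3/\Gamma_n$, links $\Delta_n \subset N_n$, and diffeomorphisms $M \to N_n \setminus \Delta_n$, such that the induced surjections $\rho_n \from \Gamma \to \Gamma_n$ satisfy $\rho_n(g) \to g$ for every $g \in \Gamma$.
\end{theorem}

The next statement combines tameness \cite{AgolTame, CG} with the covering theorem \cite{Canary}. The description of limit points in the first alternative is from \cite{BM}.

\begin{theorem}\label{Thm:Dichotomy}
A finitely generated subgroup $H \subset \Gamma$ satisfies one of the following.
\begin{enumerate}
\item $H$ is geometrically finite. In this case, a geodesic ray ending at a non-parabolic point of $\Lambda(H)$ returns to within bounded distance of an $H$--orbit at arbitrarily large times.
\item $H$ contains a normal subgroup $H_1$ of a finite index subgroup $\Gamma_1 \subset \Gamma$, with $\Gamma_1/H_1 \cong \ZZ$.
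\end{enumerate}
\end{theorem}

The following is a standard consequence of the work of Culler and Shalen \cite{CS}. See \cite{MZ1}, \cite[Lemma 2.1]{MZ2}, and \cite[Section 4]{BC2}.

\begin{theorem}\label{Thm:CS}
For each cusp of $M$, there are two connected, two-sided, properly embedded QF surfaces in $M$ that enter this cusp with different slopes.
\end{theorem}

\begin{theorem}[Subgroup separability {\cite[Section 9]{Agol}, \cite[Section 5]{MMP}}]\label{Thm:LERF}
For every finitely generated subgroup $H \subset \Gamma$ and every finite set $E \subset \Gamma$, there is a finite index subgroup $K \subset \Gamma$ containing $H$ such that $K \cap E \subset H$.
\end{theorem}

Since $K$ contains $H$, the conclusion implies that $K \cap HEH \subset H$.

\begin{theorem}[Ahlfors \cite{Ahlfors1, Ahlfors2}, Maskit \cite{Maskit1}]\label{Thm:AM}
Let $G \subset \Gamma$ be finitely generated and non-elementary. The stabilizer in $G$ of a component $\Omega$ of $\Omega(G)$ is finitely generated, and its limit set is $\bdy \Omega$. If $\Omega(G)$ has two $G$--invariant components, then $G$ is QF.
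\end{theorem}

\begin{corollary}\label{Cor:Extract}
Let $G \subset \Gamma$ be finitely generated, and let $\Omega_-, \Omega_+$ be distinct components of $\Omega(G)$. Then there is a QF subgroup $F \subset G$ that preserves $\Omega_+$, such that $\Lambda(F)$ separates $\Omega_-$ from $\Omega_+$.
\end{corollary}

\begin{proof}
Let $G_+$ be the stabilizer of $\Omega_+$. It is finitely generated with limit set $\bdy \Omega_+$. Hence $\Omega_+$ is a component of $\Omega(G_+)$, and $\Omega_-$ lies in another component $\Omega'$. The stabilizer $F$ of $\Omega'$ in $G_+$ is finitely generated with limit set $\bdy \Omega'$. Thus $\Omega(F)$ has two invariant components: $\Omega'$, and the component containing $\Omega_+$.
\end{proof}

\section{Chains and clusters}\label{Sec:Chains}

This section proves two elementary lemmas about families of limit curves. Together they take the place of a combination theorem.

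\begin{definition}\label{Def:Families}
Let $\Acal$ be a family of limit curves. A \emph{chain} in $\Acal$ is a finite sequence of members in which consecutive terms intersect. A \emph{cluster} is the union of all members that can be joined to a given member by a chain. We say that $\Acal$ is
\begin{itemize}
\item \emph{periodic} if it consists of finitely many orbits under a finite index subgroup of $\Gamma$;
\item \emph{$L$--separated}, for a given horoball system, if every ball of radius $L$ that meets $X$ meets the convex hull of at most one member;
\item \emph{$(k,L)$--sparse} if, for every ball of radius $L$ in $\HH^3$, the members whose convex hulls meet the ball either number at most $k$ or have a point in common.
\end{itemize}
\end{definition}

The last alternative accounts for balls deep in a cusp, where many convex hulls head toward the same parabolic point.

\begin{lemma}[Chains are short]\label{Lem:Chain}
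For every $k \geq 2$ there is $L = L(k)$ such that every chain $\Lambda_1, \ldots, \Lambda_n$ in a $(k,L)$--sparse family satisfies
\[
\diam(\Lambda_1 \cup \ldots \cup \Lambda_n) \: \leq \: (2k+1) \max_i \, \diam (\Lambda_i) .
\]
\end{lemma}

\begin{proof}
Set $\lambda = 2k+1$. We choose $L$ with the following property:
\begin{itemize}
\item[$(*)$] For every $A \subset S^2$, some ball of radius $L$ meets all geodesics whose endpoints lie in $A$ and are at least $\diam(A)/(\lambda^2 + \lambda)$ apart.
\end{itemize}
Such an $L$ exists. If $\diam (A) \geq 1$, these geodesics pass within bounded distance of the center of the ball model. Otherwise, stereographic projection from the antipode of a point of $A$ is uniformly bilipschitz on $A$. After a similarity of $\CC$, the endpoints lie in the unit disk, at distance bounded below in terms of $\lambda$. The highest points of the geodesics then lie in a fixed compact subset of upper half-space.

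We argue by induction on $n$, the case $n = 1$ being trivial. Let $A = \bigcup \Lambda_i$ and $r = \max \diam(\Lambda_i)$. Suppose that two points $x,y \in A$ are more than $\lambda r$ apart. By induction, no shorter chain made from these curves contains both $x$ and $y$. Hence $x$ and $y$ lie on the two end terms, the $\Lambda_i$ are distinct, and non-consecutive terms are disjoint. In particular, no three of the $\Lambda_i$ have a common point. Applying the inductive hypothesis to $\Lambda_1, \ldots, \Lambda_{n-1}$ also gives $\diam(A) \leq (\lambda + 1) r$.

Call $\Lambda_i$ \emph{large} if $\diam (\Lambda_i) > r/\lambda$. At least one term is large. By $(*)$, a single ball of radius $L$ meets the convex hulls of all large terms. Since no three have a common point and $k \geq 2$, sparseness implies that at most $k$ terms are large. The other terms form at most $k+1$ shorter chains, each of diameter at most $\lambda \cdot r/\lambda = r$. Therefore $\diam(A) \leq kr + (k+1) r = \lambda r$, a contradiction.
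\end{proof}

\begin{lemma}\label{Lem:Cluster}
Let $Z$ be a cluster of a periodic family $\Acal$. Then $Z$ is invariant under a finitely generated subgroup $G \subset \Gamma$ with $\Lambda(G) = \overline Z$.
\end{lemma}

\begin{proof}
Fix a horoball system and a finite index subgroup $\Gamma'$ preserving $\Acal$. Form a graph whose vertices are the members of $\Acal$ and the parabolic points lying on them. Join each curve to every parabolic point on it, and join two curves if they share a non-parabolic point. The components of this graph correspond to the clusters. Let $G$ be the stabilizer in $\Gamma'$ of the component corresponding to $Z$.

We check that there are finitely many $\Gamma'$--orbits of edges. A ray ending at a non-parabolic point returns to $X$ at arbitrarily large times. Thus, if two curves share such a point, their convex hulls contain asymptotic rays and meet a common unit ball centered in $X$. If a curve contains a parabolic point $p$, its convex hull meets $\bdy B_p \subset X$. Since $\Gamma'$ acts cocompactly on $X$, every edge has a translate whose two objects (convex hulls or horospheres) meet one fixed compact set. By Lemma~\ref{Lem:Finite}\eqref{Itm:LocFin}, only finitely many objects meet this set.

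By the same lemma, the stabilizer in $\Gamma'$ of a curve $\Lambda(H)$ is commensurable with $H$. So $G$ acts on a connected graph with finite quotient and finitely generated vertex stabilizers, hence is finitely generated. Every curve making up $Z$ is the limit set of its stabilizer in $G$, so $\overline Z \subset \Lambda(G)$. The reverse inclusion holds because $\overline Z$ is closed and $G$--invariant.
\end{proof}

\section{Small curves from Kahn--Markovic surfaces}\label{Sec:Small}

The goal of this section is the following statement. We need no control on the shape of the curve it provides, or on the cusps of the corresponding surface.

\begin{proposition}\label{Prop:Small}
Let $x \in S^2$ be a non-parabolic point, and let $U$ be an open neighborhood of $x$. Then there is an open disk $V$, bounded by a limit curve, with $x \in V$ and $\overline V \subset U$.
\end{proposition}

We begin with the only step that uses Dehn filling.

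\begin{lemma}\label{Lem:Bounded}
Let $\ell \from \RR \to \HH^3$ be a unit speed geodesic whose image in $M$ is bounded. Then its endpoints $x_-, x_+$ are separated by a limit curve.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:KM}, we may assume that $M$ has cusps. Fix $o \in \HH^3$. There are a constant $c$ and elements $g_i \in \Gamma$ with $d(g_i o, \ell(i)) \leq c$ for all $i \in \ZZ$. For each $R$, the set $\{ g_i^{-1} g_j : |i-j| \leq R \}$ is finite. Hence Theorem~\ref{Thm:Filling} provides a filling $M \cong N \setminus \Delta$ whose homomorphism $\rho$ satisfies
\[
\big| \, d(\rho(g_i) o, \, \rho(g_j) o) - |i-j| \, \big| \leq 2c+1 \qquad \text{whenever } |i-j| \leq R .
\]
Take $R$ large in terms of $c$. Then the sequence $\rho(g_i) o$ is a quasi-geodesic, by the local-to-global principle \cite[Chapter 3]{CDP}. By Theorem~\ref{Thm:KM}, its two endpoints lie in different components of $\Omega(J)$, for some closed QF subgroup $J \subset \rho(\Gamma)$.

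\smallskip
\noindent\textbf{A surface crossing $\ell$.}
Lift the inclusion $M \to N$ to a $\rho$--equivariant local diffeomorphism $f \from \HH^3 \to \HH^3$. Write $\HH^3/J \cong S \times \RR$, and perturb $S$ so that the plane $\widetilde S$ is smooth and transverse both to $f \circ \ell$ and to the preimage of $\Delta$. By equivariance, $f(\ell(t))$ stays within bounded distance of $\rho(g_{\lfloor t \rfloor}) o$. Thus $f \circ \ell$ crosses $\widetilde S$ a finite, odd number of times. It follows that $\ell$ crosses some component $Y$ of the properly embedded surface $f^{-1}(\widetilde S)$ an odd number of times. Let $H$ be the stabilizer of $Y$ in $\rho^{-1}(J)$.

The map $f$ identifies $\HH^3/\rho^{-1}(J)$ with the complement of the preimage of $\Delta$ in $\HH^3/J$. So $Y/H$ is $S$ with finitely many points removed, and $H$ is finitely generated. A small punctured disk about each removed point maps into a cusp of $M$, and its boundary maps to a meridian of $\Delta$, which is parabolic in $\Gamma$. Hence $Y$ is covered by the $H$--orbit of a compact set, together with horoballs $B_p$ centered at parabolic fixed points of $H$. Consequently, $Y$ accumulates on $S^2$ only at points of $\Lambda(H)$.

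\smallskip
\noindent\textbf{The points $x_\pm$ lie in $\Omega(H)$.}
Suppose $H$ satisfies the second alternative of Theorem~\ref{Thm:Dichotomy}. Then $\rho(H_1)$ is normal in the lattice $\rho(\Gamma_1)$ with cyclic quotient, so it is infinite and its limit set is $S^2$. This contradicts $\rho(H_1) \subset J$. Thus $H$ is geometrically finite. The points $x_\pm$ are not parabolic, because $\ell$ has bounded image in $M$. If one of them were in $\Lambda(H)$, then $g_i o$ would lie within bounded distance of $Ho$ for infinitely many $i$. These $g_i$ would lie in finitely many cosets $Hg$, so the points $\rho(g_i) o$ would lie within bounded distance of $Jo$. But both ends of the sequence $\rho(g_i) o$ converge to points of $\Omega(J)$.

\smallskip
\noindent\textbf{Separation.}
Suppose a path in $\Omega(H)$ joins $x_-$ to $x_+$. This path has a neighborhood in $\HH^3 \cup S^2$ that misses $Y$. Joining the two ends of $\ell$ inside this neighborhood gives a loop in $\HH^3$ that crosses the properly embedded surface $Y$ an odd number of times, which is impossible. So $x_-$ and $x_+$ lie in different components of $\Omega(H)$, and Corollary~\ref{Cor:Extract} applies.
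\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Small}]
We may assume that $A = S^2 \setminus U$ is a closed disk. It suffices to find $g \in \Gamma$ and a limit curve separating $gx$ from $gA$. Fix a horoball system, and let $\sigma$ be the unit speed ray from a point $o \in X$ to $x$.

First, suppose that $\sigma$ has bounded image in $M$. Choose $g_n \in \Gamma$ so that the points $g_n \sigma(n)$ stay in a compact set. Along a subsequence, the rays $t \mapsto g_n \sigma(n+t)$ converge to a geodesic $\ell$ with bounded image in $M$ and endpoints $x_\pm$. Then $g_n x \to x_+$. Seen from $\sigma(n)$, the set $A$ shrinks to the backward direction of $\sigma$, so $g_n A \to x_-$. The curve given by Lemma~\ref{Lem:Bounded} separates $g_n x$ from $g_n A$ for large $n$.

Otherwise, $\sigma$ goes arbitrarily deep into some cusp. In upper half-space, place this cusp at $\infty$, with $\bdy B_\infty$ at height $1$. For $n \geq 2$, choose $g_n$ so that $g_n \sigma$ reaches height $n$. The point $g_n o$ has height at most $1$; let $z_n \in \CC$ be the point below it. Since $g_n x \neq \infty$, the ray $g_n \sigma$ starts on the ascending half of a semicircle of radius at least $n$. Hence $|g_n x - z_n| \geq n$, and the initial direction of $g_n \sigma$ tends to the upward vertical. There is $\theta > 0$ such that every ray from $o$ to $A$ makes an angle at least $2\theta$ with $\sigma$. For large $n$, every ray from $g_n o$ to $g_n A$ therefore makes an angle at least $\theta$ with the upward vertical. So $g_n A$ lies in the Euclidean disk of fixed radius $\cot(\theta/2)$ about $z_n$.

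By Theorem~\ref{Thm:CS} and Lemma~\ref{Lem:Strip}, there are two limit curves through $\infty$ lying in non-parallel strips. For large $n$, the vector $g_n x - z_n$ has a large component perpendicular to one of the strips. The stabilizer of $\infty$ is a lattice of translations, so one of its elements moves this strip between $g_n x$ and the disk containing $g_n A$. The translated curve separates $g_n x$ from $g_n A$.
\end{proof}

\section{Blocking the parabolics}\label{Sec:Block}

We say that a limit curve \emph{blocks} a parabolic element $\gamma \in \Gamma$ if it meets every non-empty, connected, $\gamma$--invariant subset of $S^2$. This section shows that all parabolics can be blocked by a few well separated families of small curves.

\begin{proposition}\label{Prop:Block}
There is a finite list of limit curves $\Lambda_1, \ldots, \Lambda_m$, possibly with repetitions, with the following property. For every horoball system and all $L, \epsilon > 0$, there are families $\Acal_1, \ldots, \Acal_m$ such that
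\begin{enumerate}
\item $\Acal_i$ is a periodic, $L$--separated family of translates of $\Lambda_i$, each of diameter less than $\epsilon$;
\item every parabolic element of $\Gamma$ is blocked by a member of some $\Acal_i$.
\end{enumerate}
\end{proposition}

The essential point is that $m$ does not depend on $L$. If $M$ is closed, we take $m = 0$. Otherwise, let $p$ be a parabolic point with stabilizer $P$, and let $S$ be one of the two surfaces given by Theorem~\ref{Thm:CS} for its cusp. Let $W \subset \HH^3$ be a component of the preimage of $S$ whose stabilizer $H$ meets $P$ non-trivially. Write $H \cap P = \langle a \rangle$ and $\Lambda = \Lambda(H)$. The next two lemmas use this notation.

\begin{lemma}\label{Lem:Hom}
There are a finite index subgroup $\Gamma_0 \subset \Gamma$ containing $H$, and a homomorphism $\varphi \from \Gamma_0 \to \ZZ$ that vanishes on $H$ but not on $P \cap \Gamma_0$.
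\end{lemma}

\begin{proof}
We first use the ping-pong argument behind Maskit's combination theorems \cite[Chapter VII]{Maskit2}. Normalize so that $p = \infty$ and $a(z) = z+1$. Choose a strip $\Theta = \{ z \in \CC : |\im z| \leq s \}$ containing the Euclidean $1$--neighborhood of $\Lambda \setminus \{\infty\}$. For $h \in H \setminus \langle a \rangle$, the points $h^{\pm 1}(\infty)$ lie in $\Lambda \setminus \{\infty\}$, and the Shimizu--Leutbecher lemma \cite[Section II.C]{Maskit2} gives
\[
|h(z) - h(\infty)| \cdot |z - h^{-1}(\infty)| \leq 1 .
\]
Hence $h(S^2 \setminus \Theta) \subset \Theta$. Choose a translation $u \in P$ with $\im u(0) > 2s$. For $j \neq 0$, the element $u^j$ maps both $\Theta$ and $\Lambda$ into $S^2 \setminus \Theta$.

Let $H^+ = \langle H, u \rangle$. Since $u$ commutes with $a$, every $g \in H^+ \setminus \langle u \rangle H$ can be written as
\[
g = u^{j_0} h_1 u^{j_1} \cdots h_r u^{j_r} h, \qquad r \geq 1, \quad h \in H, \quad h_i \in H \setminus \langle a \rangle, \quad j_1, \ldots, j_r \neq 0 .
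\]
Applying the factors from right to left gives $g \Lambda \subset u^{j_0} \Theta$, so $p \notin g\Lambda$. Thus
\begin{equation}\label{Eqn:PingPong}
g \in H^+ \ \text{ and } \ p \in g\Lambda \quad \Longrightarrow \quad g \in \langle u \rangle H .
\end{equation}

After an isotopy, $S$ meets a small neighborhood $B_p/P$ of the cusp in finitely many vertical essential annuli. If $gW$ meets $\bdy B_p$, then $p \in g\Lambda$. The plane $W$ itself meets $\bdy B_p$ in one line, because distinct lifts to $W$ of the cusps of $S$ end at distinct points of $\Lambda$. The group $P_0 = \langle a, u \rangle$ has finite index in $P$, so the translates of $W$ meeting $\bdy B_p$ form finitely many $P_0$--orbits. Let $W, e_1 W, \ldots, e_q W$ represent the distinct orbits. By \eqref{Eqn:PingPong}, no $e_i$ lies in $H^+$. By Theorem~\ref{Thm:LERF}, some finite index subgroup $\Gamma_0 \supset H^+$ contains no $e_i$, hence misses every $P_0 e_i H$. So the only $\Gamma_0$--translates of $W$ that meet $\bdy B_p$ are the planes $u^j W$.

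Let $\varphi$ be the algebraic intersection number with the two-sided, properly embedded surface $W/H \subset \HH^3/\Gamma_0$. Loops in this surface can be pushed off it, so $\varphi(H) = 0$. The preimage of the surface in the torus $\bdy B_p / P_0$ is a single curve in the class of $a$, so $\varphi(u) = \pm 1$.
\end{proof}

Next, we use $\varphi$ to select well separated translates of $\Lambda$ through all points of the orbit $\Gamma_0 p$. Separability sorts the translates into finitely many classes, each of which is well separated. We keep different classes apart by selecting from them at very different values of $\varphi$.

\begin{lemma}[Selection]\label{Lem:Select}
For every finite set $E \subset \Gamma$, there is a union $T$ of cosets of a finite index normal subgroup of $\Gamma_0$, such that
\[
T p = \Gamma_0 \, p, \qquad T^{-1} T \cap HEH \subset H, \qquad T \cap EH = \emptyset .
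\]
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:LERF}, there is a finite index normal subgroup $K \subset \Gamma_0$ with $K \cap HEH \subset H$. Choose $t \in K \cap P$ with $\varphi(t) > 0$. After replacing $K$ by $K \cap \varphi^{-1}(\varphi(t) \ZZ)$, we may assume that $\varphi(t)$ generates $\varphi(K)$. Since $\varphi(H) = 0$, there is an integer $c \geq 0$ such that $|\varphi| \leq c$ on $\Gamma_0 \cap HEH$.

Let $g_1, \ldots, g_q$ be coset representatives for $K$ in $\Gamma_0$. Multiplying them by powers of $t$, we arrange that the sequence $0, \varphi(g_1), \ldots, \varphi(g_q)$ increases by more than $c$ at each step. Its terms remain more than $c$ apart modulo $n = \varphi(g_q) + c + 1$. Define
\[
K' = K \cap \varphi^{-1}(n\ZZ), \qquad T = g_1 K' \cup \ldots \cup g_q K' .
\]
We have $K = K' \langle t \rangle$, hence $\Gamma_0 = T \langle t \rangle$ and $\Gamma_0 \, p = Tp$. Next, suppose $g \in g_i K'$ and $g' \in g_j K'$ satisfy $g^{-1} g' \in HEH$. Then $|\varphi(g') - \varphi(g)| \leq c$, which forces $i = j$. Therefore $g^{-1} g' \in K \cap HEH \subset H$. Finally, $|\varphi| > c$ on $T$, so $T$ misses $EH$.
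\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Block}]
Choose one parabolic point $p$ in each orbit. For each of the two groups $H$ associated to $p$, fix $\Gamma_0$ as in Lemma~\ref{Lem:Hom} and write $\Gamma = b_1 \Gamma_0 \sqcup \ldots \sqcup b_r \Gamma_0$. Put $r$ copies of $\Lambda = \Lambda(H)$ on the list.

Now suppose a horoball system and $L, \epsilon$ are given. For each pair $(p,H)$, take $E$ from Lemma~\ref{Lem:Finite}\eqref{Itm:E}, and apply Lemma~\ref{Lem:Select} to the set $E \cup b_1^{-1} E \cup \ldots \cup b_r^{-1} E$. The sets $T_j = b_j T$ satisfy $T_j^{-1} T_j \cap HEH \subset H$ and $T_j \cap EH = \emptyset$. Each is invariant under left multiplication by a finite index subgroup of $\Gamma$. Hence each of the $r$ families $\{ g\Lambda : g \in T_j \}$ is periodic and $L$--separated, and its members have diameter less than $\epsilon$. Moreover, $(T_1 \cup \ldots \cup T_r) p = \Gamma p$.

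Let $\gamma \in \Gamma$ be a parabolic, with fixed point $gp$ for one of the chosen points $p$. The element $\gamma_0 = g^{-1} \gamma g \in P$ does not depend on the choice of $g$, because $P$ is abelian. Place $p$ at $\infty$. The two surfaces have different slopes, so for one of the two groups $H$, the translation $\gamma_0$ is not parallel to $H \cap P$. A non-empty $\gamma_0$--invariant set either contains $\infty$ or has points on both sides of the strip in Lemma~\ref{Lem:Strip}. So $\Lambda(H)$ blocks $\gamma_0$, and $g \Lambda(H)$ blocks $\gamma$. We may choose $g$ in one of the sets $T_j$ belonging to $(p,H)$, which completes the proof.
\end{proof}

\section{Ubiquity of closed surfaces}\label{Sec:Proof}

We now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{Thm:Continua}]
Let $U = S^2 \setminus (D_- \cup D_+)$, and choose a smooth Jordan curve $\beta \subset U$ separating $D_-$ from $D_+$. There are only countably many parabolic points, so after a generic small rotation $\beta$ contains none of them.

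\smallskip
\noindent\textbf{The necklace.}
By Proposition~\ref{Prop:Small} and compactness, $\beta$ is covered by open disks $V_1, \ldots, V_s$ with $\overline{V_i} \subset U$ and $\bdy V_i = \Lambda(H_i)$, for QF groups $H_i \subset \Gamma$. Discard disks until the cover is minimal. Then no disk contains another. Two of these disks with disjoint boundaries must be nested or disjoint, since both closures miss $D_+$. So disks that intersect have intersecting boundaries. As $\beta$ is connected and meets every $V_i$, the union $Z_0 = \bdy V_1 \cup \ldots \cup \bdy V_s$ is connected. A connected set meeting both $D_-$ and $D_+$ must meet $\beta$, hence some $V_i$, hence $\bdy V_i$. Thus $Z_0$ separates $D_-$ from $D_+$.

\smallskip
\noindent\textbf{A sparse family.}
Let $\Lambda_1, \ldots, \Lambda_m$ be the list in Proposition~\ref{Prop:Block}. Set $k = \max\{2, m+s\}$, and take $L = L(k)$ from Lemma~\ref{Lem:Chain}. Choose $\epsilon > 0$ so that $(2k+1)\epsilon$ is less than the distance from $Z_0$ to $D_- \cup D_+$. Fix a horoball system small enough that Lemma~\ref{Lem:Finite}\eqref{Itm:Deep} holds for all the curves $\Lambda_j$ and $\bdy V_i$. With these choices, Proposition~\ref{Prop:Block} provides families $\Acal_1, \ldots, \Acal_m$.

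For $i \leq s$, let $E_i$ be the finite set that Lemma~\ref{Lem:Finite}\eqref{Itm:E} associates to $H_i$. By Theorem~\ref{Thm:LERF}, there is a finite index subgroup $K_i \subset \Gamma$ with $K_i \cap H_i E_i H_i \subset H_i$. Let $\Acal_{m+i}$ be the $K_i$--orbit of $\bdy V_i$. This family is $L$--separated, and all of its members other than $\bdy V_i$ have diameter less than $\epsilon$.

The union $\Acal = \Acal_1 \cup \ldots \cup \Acal_{m+s}$ is periodic. It is also $(k,L)$--sparse. Indeed, a ball of radius $L$ that meets $X$ meets at most one convex hull from each $\Acal_j$. Any other ball lies in a horoball $B_p$, and every member whose convex hull meets $B_p$ contains $p$.

\smallskip
\noindent\textbf{The cluster.}
Let $Z$ be the cluster of $\Acal$ containing $Z_0$. Every point of $Z \setminus Z_0$ is joined to $Z_0$ by a chain that uses none of the curves $\bdy V_i$. The terms of this chain have diameter less than $\epsilon$. By Lemma~\ref{Lem:Chain}, the point lies within $(2k+1)\epsilon$ of $Z_0$. Hence $\overline Z \subset U$.

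Lemma~\ref{Lem:Cluster} gives a finitely generated group $G$ preserving $Z$, with $\Lambda(G) = \overline Z$. Since $Z_0 \subset \overline Z \subset U$, the sets $D_-$ and $D_+$ lie in distinct components $\Omega_-$ and $\Omega_+$ of $\Omega(G)$. By Corollary~\ref{Cor:Extract}, there is a QF subgroup $F \subset G$ that preserves $\Omega_+$ and whose limit set separates $D_-$ from $D_+$.

\smallskip
\noindent\textbf{No parabolics.}
Suppose $\gamma \in F$ is parabolic. Some curve $\Lambda \in \Acal$ blocks $\gamma$. Both $Z$ and $\Omega_+$ are connected and $\gamma$--invariant, so $\Lambda$ meets both. But a member of $\Acal$ that meets the cluster $Z$ is contained in $Z$, and $Z$ is disjoint from $\Omega_+$. This contradiction shows that $F$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Two planes $\Pi_-, \Pi_+$ at positive distance bound disjoint closed half-spaces, which meet $S^2$ in disjoint closed round disks $D_-, D_+$. Let $F$ be the group given by Theorem~\ref{Thm:Continua}. It determines a closed immersed QF surface in $M$, with an embedded preimage $\widetilde S \subset \CH(\Lambda(F))$. The compact set $\Lambda(F)$ misses both disks, so its convex hull misses both half-spaces. Since $\widetilde S \cup \Lambda(F)$ separates $D_-$ from $D_+$ in $\HH^3 \cup S^2$, the plane $\widetilde S$ separates $\Pi_-$ from $\Pi_+$.
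\end{proof}

\end{document}
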